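\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Howe duality and an elliptic dynamical Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fermionic formula of Dalipi and Felder, for $R$-matrices of
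exterior powers, from the quantum loop algebra to the elliptic quantum group
of $\gl_N$. The same expression, written in elliptic Drinfeld currents,
defines a dynamical action of the Weyl group on integrable representations of
the elliptic quantum group of any symmetrizable Kac--Moody algebra. For a
simple Lie algebra it computes the connection matrices of the dynamical
difference equations of Etingof and Varchenko, with small nome, in every
finite dimensional representation of the quantum loop algebra.
\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Skew Howe duality turns $R$-matrices into Weyl group operators. For the
quantum loop algebra $U_qL\gl_N$ with vector representation $V$, Dalipi and
Felder \cite[Theorem 2.6]{DF} proved that the braiding matrix of
$\ext^kV(z_1)\otimes\ext^{k'}V(z_2)$ is
$(-1)^{\min(k,k')}A_{k-k'}(z_1/z_2)$, where
\begin{equation}\label{e-DF}
 A_m(z)=\sum_{j\geq0}(-q)^j\frac{1-q^{|m|}z}{1-q^{|m|+2j}z}\,
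 E^{(j+(-m)_+)}F^{(j+(m)_+)}.
\end{equation}
Here $(m)_+=\max(m,0)$ and $E,F$ generate the Howe dual $U_q\fsl_2$. The same
series, evaluated on the simple root subalgebras, gives a dynamical action of
the Weyl group of any symmetrizable Kac--Moody algebra. This refinement of
the braid group action of Etingof and Varchenko \cite{EV} is
\cite[Theorem 4.4]{DF}, proved there by Gurenkova.

These results concern trigonometric solutions of the Yang--Baxter equation.
Our purpose is to prove their elliptic versions. The exterior powers of the
vector representation of Felder's elliptic quantum group, and their
$R$-matrices, are defined by the fusion procedure \cite{JKMO,FV2}. The proof
of \eqref{e-DF} starts from the eigenvalues of the $R$-matrix on irreducible
$U_q\gl_N$-submodules, and in the elliptic case this decomposition is not
available. Nor is it enough to replace $1-z$ by a theta function, because
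different entries of an elliptic $R$-matrix have different multipliers under
the shift $z\mapsto pz$ by the nome. The formula we obtain contains an operator
$\Xi$ which records these multipliers.

Theorem \ref{t-1} gives the elliptic braiding matrix for every pair of exterior
powers. It shows that all poles are simple and that each residue is a product
of two elliptic divided powers. The formula of \cite{DF} is recovered by
letting first the nome and then the dynamical parameters degenerate.

On the Weyl group side the formula makes sense for any symmetrizable Kac--Moody
algebra and any integrable representation of its elliptic quantum group, in the
sense of Gautam and Toledano Laredo \cite{GTL2}. We prove in Theorem \ref{t-2}
that it defines an action of the Weyl group. The representation need not be
irreducible or a tensor product, and the Cartan currents need not be
diagonalizable. The reason for the Coxeter relations is Theorem \ref{t-3}: our
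operators are the connection matrices of the dynamical difference equations of
\cite{EV}.

Several earlier results point in this direction. Elliptic $R$-matrices were
found as connection matrices of the qKZ equations in \cite{FR}, and the Weyl
group symmetry of the elliptic quantum group of $\fsl_2$ appears in
\cite{FV1}. For Nakajima varieties, the monodromy of the quantum difference
equations \cite{OS} is described by elliptic stable envelopes \cite{AO,Ok}.
Their mirror symmetry in type $A$, proved by Botta and Rim\'anyi \cite{BR}, is
the geometric counterpart of the duality considered here. A description of the
connection matrices in the algebraic setting is asked for by Zhu
\cite[Section 1.1]{Zhu}, for a large class of quantum loop groups; Theorem
\ref{t-3} provides one for finite dimensional modules in finite type. We are
not aware of an earlier occurrence of the closed formula \eqref{e-sA}, or of the
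resulting Weyl group action in this generality.

Our proof adapts three known methods. The reduction of a connection problem to
rank one is familiar from the quantum affine KZ equations, see \cite{St}. In
rank one we pass from arbitrary modules to generic tensor products by means of
Weyl modules and cells, as in \cite{CP2,BN}. There we conclude by a rigidity
argument in the evaluation parameters, in the spirit of \cite{AO}.

The formula for braiding matrices is stated in Section \ref{s-2}. The Weyl
group action is constructed in Section \ref{s-3} and the two are related by
Howe duality in Section \ref{s-4}. The appendices contain the rank one
computation.

\section{Elliptic braiding matrices for exterior powers}\label{s-2}
\subsection{Theta function notation}
Let $q\in\CC^\times$ be not a root of unity and $0<|p|<1$. We write
$[n]=(q^n-q^{-n})/(q-q^{-1})$, $E^{(n)}=E^n/[n]!$,
$\delta(y)=\sum_{d\in\ZZ}y^d$ and $(y)_\infty=\prod_{d\geq0}(1-p^dy)$. The
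function $\theta(y)=(y)_\infty(p/y)_\infty$ obeys
$\theta(py)=\theta(1/y)=-\theta(y)/y$. Set
\begin{gather*}
 \zeta(y)=\frac{qy-q^{-1}}{y-1},\qquad
 \eta_\pm(y)=\prod_{d\geq1}q^{\pm1}\zeta(p^{\pm d}y)
 =\frac{(pq^{\pm2}y^{\pm1})_\infty}{(py^{\pm1})_\infty},\\
 \zeta_p(y)=\zeta(y)\eta_+(y)\eta_-(y)=q^{-1}\frac{\theta(q^2y)}{\theta(y)}.
\end{gather*}
Then $\zeta_p(py)=q^{-2}\zeta_p(y)$ and $\zeta_p(y)\zeta_p(q^{-2}/y)=1$. We
also recall the identity
\begin{equation}\label{e-sym}
 \sum_{w\in S_j}\prod_{s<t}\zeta(u_{w(s)}/u_{w(t)})=[j]!.
\end{equation}
The coefficients of \eqref{e-DF} will be replaced by the following functions,
which depend on an auxiliary parameter $c\in\CC^\times$:
\begin{equation}\label{e-phi}
 \phi_{m,j}(z,\xi)=(-q)^j\frac{\theta(q^{|m|}z)}{\theta(q^{|m|+2j}z)}\cdot
 \frac{\theta(q^{-2j}c)\,\theta(q^{|m|+2j}cz\xi)}
      {\theta(q^{|m|}cz)\,\theta(c\xi)}.
\end{equation}

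\subsection{The elliptic quantum group of $\gl_N$}
In this section and in Section \ref{s-4} we assume that
$p^\ZZ\cap q^\ZZ=\{1\}$. Let $V=\CC^N$, with basis $v_i$ of weight
$\epsilon_i$, and let $x\in(\CC^\times)^N$ be the dynamical variable. Felder's
braiding matrix $\check R(z,x)$ fixes $v_i\otimes v_i$, and for $i\neq j$
\begin{equation}\label{e-R}
 \check R(z,x)\,v_i\otimes v_j=
 \frac{q\,\theta(z)}{\theta(q^2z)}\zeta_p(x_i/x_j)\,v_j\otimes v_i+
 \frac{\theta(q^2)\theta(zx_i/x_j)}{\theta(q^2z)\theta(x_i/x_j)}\,v_i\otimes v_j.
\end{equation}
This is the matrix $R(u,\lambda)$ of \cite{FV2} followed by the flip, with
$p=e^{2\pi i\tau}$, $q=e^{\pi i\gamma}$, $z=e^{-2\pi iu}$ and
$x=e^{2\pi i\lambda}$.

We use the dynamical convention for tensor products of weight preserving maps:
$X\otimes1$ means $X(x)\otimes\mathrm{id}$, while $1\otimes X$ acts as
$\mathrm{id}\otimes X(xq^{-2\mu})$ when the first factor has weight $\mu$. A
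\emph{module} over the elliptic quantum group is a weight graded space $U$ with
a meromorphic weight preserving map
$\check L(u,x)\colon V\otimes U\to U\otimes V$ such that
\[
 (\check L(u')\otimes1)(1\otimes\check L(u))(\check R(u/u')\otimes1)
 =(1\otimes\check R(u/u'))(\check L(u)\otimes1)(1\otimes\check L(u')).
\]
The tensor product $U\otimes U'$ carries
$(1\otimes\check L')(\check L\otimes1)$. A \emph{morphism} is a meromorphic
weight preserving map $\varphi(x)\colon U\to U'$ with
$\check L'(1\otimes\varphi)=(\varphi\otimes1)\check L$.

The module $V(z)$ has $\check L(u)=\check R(u/z)$. By \cite[Section 3]{FV2},
where tensor factors are written in the opposite order, the kernel of the
ordinary wedge product
\[
 V(q^{1-k}z)\otimes V(q^{3-k}z)\otimes\cdots\otimes V(q^{k-1}z)\to\ext^kV
\]
is a submodule. The quotient is the exterior power $\ext^kV(z)$.

\subsection{Braiding matrices}
Let $v_I$, $I\subset\{1,\dots,N\}$, be the standard basis of $\ext V$, and
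$v^k=v_{\{1,\dots,k\}}$. Let $\psi_s^*$ be the exterior product with $v_s$ and
$\psi_s$ the dual contraction. With the sign rule for graded tensor products,
define operators on $\ext V\otimes\ext V$ by
\[
 e_S=\prod_{s\in S}\psi_s^*\otimes\psi_s,\qquad
 f_S=\prod_{s\in S}(-\psi_s\otimes\psi^*_s).
\]
The \emph{elliptic divided powers} are
\begin{equation}\label{e-EF}
\begin{aligned}
 \sE^{(j)}\,v_I\otimes v_J&=\sum_{S\subset J\smallsetminus I,\,|S|=j}\
 \prod_{s\in S,\,t\in J\smallsetminus S}\zeta_p(q^{-2n_t}x_t/x_s)\
 e_S(v_I\otimes v_J),\\
 \sF^{(j)}\,v_I\otimes v_J&=\sum_{S\subset I\smallsetminus J,\,|S|=j}\
 \prod_{s\in S,\,t\in I\smallsetminus S}\zeta_p(x_s/x_t)\ f_S(v_I\otimes v_J),
\end{aligned}
\end{equation}
where $n_t=1$ if $t\in I$ and $n_t=0$ otherwise. Let $\Xi$ be the linear
operator on $\operatorname{End}(\ext V\otimes\ext V)$ which multiplies the
matrix entry from $v_I\otimes v_J$ to $v_{I'}\otimes v_{J'}$ by
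\begin{equation}\label{e-Xi}
 q^{-2\min(|I\smallsetminus J|,\,|J\smallsetminus I|)}
 \prod_{s\in I}x_s\prod_{s\in J'}x_s^{-1}.
\end{equation}
A function of $\Xi$ thus acts entry by entry. We set
\begin{equation}\label{e-sA}
 \sA_m(z)=\sum_{j\geq0}\phi_{m,j}(z,\Xi)\,\sY_{m,j},\qquad
 \sY_{m,j}=\sE^{(j+(-m)_+)}\sF^{(j+(m)_+)}.
\end{equation}
On $\ext^kV\otimes\ext^{k'}V$ with $m=k-k'$, only the terms with
$j\leq\min(k,k',N-k,N-k')$ contribute.

\begin{theorem}\label{t-1}
The map
\[
 \check R_{k,k'}(z)=(-1)^{\min(k,k')}\sA_{k-k'}(z)\colon
 \ext^kV\otimes\ext^{k'}V\to\ext^{k'}V\otimes\ext^kV
\]
does not depend on $c$ and has the following properties.
\begin{enumerate}
\item[(i)] It obeys $\check R_{k',k}(z^{-1})\check R_{k,k'}(z)=\mathrm{id}$
and the dynamical Yang--Baxter equation
\begin{multline*}
 (\check R_{k_2,k_3}(z')\otimes1)(1\otimes\check R_{k_1,k_3}(zz'))
 (\check R_{k_1,k_2}(z)\otimes1)\\
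 =(1\otimes\check R_{k_1,k_2}(z))(\check R_{k_1,k_3}(zz')\otimes1)
 (1\otimes\check R_{k_2,k_3}(z')).
\end{multline*}
\item[(ii)] For generic $z_1/z_2$, $\check R_{k,k'}(z_1/z_2)$ is an isomorphism
\[
 \ext^kV(z_1)\otimes\ext^{k'}V(z_2)\to\ext^{k'}V(z_2)\otimes\ext^kV(z_1)
\]
of modules over the elliptic quantum group. It sends $v^k\otimes v^{k'}$ to
\[
 (-1)^{kk'}\prod_{t\leq\min(k,k')<s\leq\max(k,k')}
 \zeta_p(x_s/x_t)^{\operatorname{sign}(k-k')}\ v^{k'}\otimes v^k.
\]
\item[(iii)] For generic $p$ and $z_1/z_2$ it is the only morphism with this
value on $v^k\otimes v^{k'}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{s-4}. Since $c$ is arbitrary, the poles of
$\check R_{k,k'}(z)$ are simple and lie at $q^{-|k-k'|-2j}p^\ZZ$, $j\geq1$. The
residue at $q^{-|k-k'|-2j}$ is a non-zero multiple of $\sY_{k-k',j}$.

\subsection{Trigonometric limit}\label{ss-limit}
Put $p=0$ and let $c\to0$. Then $\phi_{m,j}$ becomes the $j$th coefficient of
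\eqref{e-DF}, and by \eqref{e-sym} the operators \eqref{e-EF} become the
ordinary divided powers of $\sE^{(1)}$ and $\sF^{(1)}$. Next let
$x_s/x_{s+1}\to\infty$ for all $s$. Then $\zeta(x_s/x_t)$ tends to $q$ for
$s<t$ and to $q^{-1}$ for $s>t$. Define
\[
 g_0\,v_I\otimes v_J=q^{\#\{(t,s)\in I\times J\,:\,t>s\}}v_I\otimes v_J.
\]
The limits of $\sE^{(1)},\sF^{(1)}$ are $g_0Eg_0^{-1},g_0Fg_0^{-1}$, where
\[
 E=\sum_se_{\{s\}}\prod_{t>s}K_t,\qquad F=\sum_sf_{\{s\}}\prod_{t<s}K_t^{-1},
 \qquad K_t=q^{\psi_t^*\psi_t}\otimes q^{-\psi_t^*\psi_t},
\]
are the Howe dual generators of \cite{DF}. So $g_0^{-1}\check R_{k,k'}g_0$
degenerates to the braiding matrix of \cite[Theorem 2.6]{DF}.

\section{Elliptic dynamical Weyl group}\label{s-3}
\subsection{Quantum loop algebras}\label{ss-loop}
All modules are of type I. The algebra $U_qL\fsl_2$ is generated by commuting
elements $K^{\pm1}$, $H_r$ ($r\neq0$) and by the coefficients of
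$E(u)=\sum_dE_du^{-d}$ and $F(u)=\sum_dF_du^{-d}$, of weights $2$ and $-2$. The
remaining relations are
\begin{gather*}
 [H_r,E(u)]=-u^rE(u),\quad[H_r,F(u)]=u^rF(u),\\
 (u-q^2v)E(u)E(v)=(q^2u-v)E(v)E(u),\\
 (q^2u-v)F(u)F(v)=(u-q^2v)F(v)F(u),\\
 (q-q^{-1})[E(u),F(v)]=\delta(u/v)\bigl(\Psi^+(u)-\Psi^-(u)\bigr),
\end{gather*}
where $\Psi^\pm(u)=K^{\pm1}\exp\bigl(\pm\sum_{r>0}(q^{-2r}-q^{2r})
H_{\pm r}u^{\mp r}/r\bigr)$. Let $\sigma$ be the automorphism
$E_d\mapsto E_{d+1}$, $F_d\mapsto F_{d-1}$ fixing $K$ and the $H_r$.

Let $A(z)$ act on the weight space of weight $m$ by \eqref{e-DF}, with $E=E_0$
and $F=F_0$. Let $L_\ell$ be the irreducible $U_q\fsl_2$-module with basis
$v_{\ell-2k}=F^{(k)}v_\ell$, $0\le k\le\ell$. By \cite[Lemma A.1]{DF},
\begin{equation}\label{e-eig}
 A(z)v_m=\prod_{i=1}^{(\ell-|m|)/2}\frac{z-q^{|m|+2i}}{1-zq^{|m|+2i}}\ v_{-m}.
\end{equation}
Thus $A(z^{-1})A(z)=1$, and the weight zero operator $B(z)=A(0)^{-1}A(z)$
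commutes with all $A(z')$. We write $A^{[d]},B^{[d]}$ for the same operators
formed with $E_d,F_{-d}$.

For a symmetrizable Kac--Moody algebra $\fg$, let $U_qL\fg$ be its quantum loop
algebra, as in \cite{GTL2}. Each simple root $\alpha_i$ gives a homomorphism
$U_{q_i}L\fsl_2\to U_qL\fg$, $q_i=q^{d_i}$, and we mark the corresponding
operators with the index $i$. \emph{Integrable} means integrable and in
category $\mathcal O$ over $U_q\fg$. We only use that such a module is a sum of
finite dimensional modules for each subdiagram of finite type. The Weyl group
$\mathbb W$ acts on the torus $T$ of characters $z\colon\alpha\mapsto z_\alpha$
of the root lattice, and we set $z_i=z_{\alpha_i}$.

Suppose that $\fg$ is finite dimensional and simple. Then $U_qL\fg$ also has
Chevalley generators $e_i,f_i$ indexed by the affine Dynkin diagram, with
$e_i=E_{i,0}$, $f_i=F_{i,0}$ for $i\neq0$. For $\fsl_2$ we take
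$e_0=K^{-1}F_1$, $f_0=E_{-1}K$. Let $\mathrm T_w$ be Lusztig's automorphisms,
for $w$ in the extended affine Weyl group, and let $t_\nu$ be the translation
$\alpha\mapsto\alpha-\langle\alpha,\nu\rangle\boldsymbol\delta$, where
$\boldsymbol\delta$ is the null root. We use the following facts
\cite{Lu,Be}.
\begin{enumerate}
\item[(T1)] $\mathrm T_{w'w}=\mathrm T_{w'}\mathrm T_w$ if the lengths add. If
$w\alpha_l=\alpha_i$, then $\mathrm T_w$ maps $e_l,f_l$ to $e_i,f_i$.
\item[(T2)] If $\nu$ is a dominant coweight and $n=\langle\alpha_i,\nu\rangle$,
then $\mathrm T_{t_\nu}^{-1}$ maps $E_{i,d},F_{i,d}$ to $E_{i,d+n},F_{i,d-n}$,
up to a common sign.
\item[(T3)] Conjugation by $A_i(0)$ acts as $\mathrm T_{s_i}$ on elements of
weight zero.
\end{enumerate}
For (T3), compare \eqref{e-eig} with \cite[5.2.2, 5.2.3]{Lu}: on each weight
space $A_i(0)$ is a scalar multiple of Lusztig's operator $T''_{i,1}$.

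For $\fsl_2$, the operator \eqref{e-DF} of the pair $e_0,f_0$ equals
$q^mA^{[-1]}(z)$ on the weight space of weight $m$. To see this, collect the
powers of $K$ and use that $E^{(\alpha)}F^{(\beta)}=F^{(\beta)}E^{(\alpha)}$
in weight $\beta-\alpha$. By (T1)--(T3), conjugation by $A^{[-1]}(0)A(0)$ is
therefore $\sigma^{-2}$ on elements of weight zero. Applying $\sigma$, we get
\begin{equation}\label{e-Lambda}
 \Lambda X\Lambda^{-1}=\sigma^2(X)\ \text{ for $X$ of weight zero},\qquad
 \Lambda:=\bigl(A(0)A^{[1]}(0)\bigr)^{-1}.
\end{equation}

\subsection{Elliptic currents and the Weyl group action}
Let $U$ be a finite dimensional $U_qL\fsl_2$-module and $\mathcal E$ the image
of the algebra in $\operatorname{End}U$. Since $\operatorname{ad}H_1$ satisfies
a polynomial equation, there is a polynomial $\Pi$ with $\Pi(0)\neq0$ and
$\Pi(u)E(u)=\Pi(u)F(u)=0$. Take it of least degree and let $\Sigma$ be its set
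of zeros. The series $\Psi^\pm(u)$ are then expansions of one rational function
$\Psi(u)$, with poles in $\Sigma$.

If $g$ is holomorphic near $\Sigma$, we define $\langle g(u)E(u)\rangle$ by
replacing $g$ with a Laurent polynomial congruent to it modulo $\Pi$ and taking
the constant term. The same notation applies to $F$, to $\mathcal E$-valued
functions and to several variables.

We call $U$ \emph{non-congruent} if $u/v\notin\{p^d,q^2p^d\}$ for all
$u,v\in\Sigma$ and $d\neq0$. For a given $U$ this excludes a discrete subset of
the disc $|p|<1$, which stays away from $0$. For non-congruent $U$ put
\begin{gather*}
 G^\pm(u)=\prod_{d\geq1}K^{\pm1}\Psi(p^{\pm d}u),\qquad
 \sE(u)=\frac{G^+(u)E(u)}{\eta_+(1)},\qquad
 \sF(u)=\frac{G^-(u)F(u)}{\eta_+(1)}.
\end{gather*}
These are the dressed currents of \cite{JKOS,GTL2}. We define their divided
powers by
\begin{equation}\label{e-div}
\begin{aligned}
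 \sE^{(j)}&=\frac1{[j]!}\Bigl\langle\,\prod_{s<t}
 \frac{\zeta(u_s/u_t)}{\zeta_p(u_s/u_t)}\ \sE(u_1)\cdots\sE(u_j)\Bigr\rangle,\\
 \sF^{(j)}&=\frac1{[j]!}\Bigl\langle\,\prod_{s<t}
 \frac{\zeta(u_t/u_s)}{\zeta_p(u_t/u_s)}\ \sF(u_1)\cdots\sF(u_j)\Bigr\rangle.
\end{aligned}
\end{equation}

The automorphism $\sigma$ descends to $\mathcal E$. Indeed, choose a polynomial
$l(u)=\sum_{r>0}l_ru^r$ with $e^{l(u)}\equiv u$ modulo $\Pi$; then conjugation
by $\exp(-\sum l_rH_r)$ induces $\sigma$. So we have an invertible linear
operator
\[
 \Xi\colon\mathcal E\to\mathcal E,\qquad\Xi(X)=\sigma(X)\Lambda.
\]

\begin{definition}\label{d-A}
The \emph{elliptic reflection operator} $\sA(z)$ acts on the weight space
$U[m]$ by formula \eqref{e-sA}, with the divided powers \eqref{e-div} and this
operator $\Xi$.
\end{definition}

The sum is finite. It is a meromorphic function of $(z,c,p)$, regular for
generic $z,c$ at every $p$ for which $U$ is non-congruent.

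\begin{theorem}\label{t-2}
Let $\fg$ be a symmetrizable Kac--Moody algebra and $U$ an integrable
$U_qL\fg$-module whose finite dimensional $U_{q_i}L\fsl_2$-submodules are
non-congruent for all $i$. Then the operators $\sA_i(z)$ do not depend on $c$,
and
\[
 (s_if)(z)=\sA_i(z_i^{-1})f(s_iz)
\]
defines a representation of $\mathbb W$ on $U\otimes\mathcal M(T)$, where
$\mathcal M(T)$ is the field of meromorphic functions on $T$.
\end{theorem}

\begin{remark}
For $p^\ZZ\cap q^\ZZ=\{1\}$, Gautam and Toledano Laredo \cite{GTL2} show that
the dressed currents define a representation of the elliptic quantum group of
$\fg$. They also show that every object of their category
$\mathcal L_{\hbar,\tau}(\fg)$ arises in this way, up to isomorphism, from a
module whose poles lie in a $q$-stable set that injects into
$\CC^\times/p^\ZZ$. So Theorem \ref{t-2} applies to that whole category. By
\cite{GTL3}, $\Lambda$ can be expressed through the commuting generators alone.
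Neither fact is used below.
\end{remark}

\subsection{Connection matrices of the dynamical difference equations}
Let $\fg$ be finite dimensional and simple, and $U$ a finite dimensional
$U_qL\fg$-module. We apply \cite[Theorem 4.4]{DF} to the affine algebra and the
loop module of $U$, and put $z_{\boldsymbol\delta}=p$. This gives rational
functions $A_w\colon T\to\operatorname{End}U$, for $w$ in the affine Weyl group,
with
\begin{equation}\label{e-cocycle}
 A_{s_i}(z)=A_i(z_{\alpha_i}),\qquad A_{w'w}(z)=A_{w'}(wz)A_w(z).
\end{equation}
Translations act by $(t_\nu z)_\alpha=p^{\langle\alpha,\nu\rangle}z_\alpha$.
The \emph{dynamical difference equations} of \cite{EV}, in this normalization,
are $f(t_\nu z)=A_{t_\nu}(z)f(z)$ for $\nu$ in the coroot lattice.

Let $\operatorname{Inv}(w)$ be the set of positive affine roots made negative
by $w$. For dominant $\nu$,
\[
 \operatorname{Inv}(t_\nu)=\{\alpha+d\boldsymbol\delta:\alpha>0,\
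 0\leq d<\langle\alpha,\nu\rangle\}.
\]
Hence $A_{t_\nu}$ is regular where all $z_i$ vanish. Its values $M_\nu$ at this
point are invertible, do not depend on $p$ and commute with each other. Fix a
strictly dominant $\mu$ in the coroot lattice and put
\[
 Q(z)=\lim_{n\to\infty}M_\mu^{-n}A_{t_{n\mu}}(z).
\]
This is the product of the factors $M_\mu^{-n-1}A_{t_\mu}(t_{n\mu}z)M_\mu^n$,
which tend to $1$ geometrically if $|p|$ is small. So $Q^{\pm1}$ is meromorphic
on the affine space with coordinates $z_i$, and $Q(0)=1$. Letting $n\to\infty$
in the relation \eqref{e-cocycle} for $t_{n\mu}t_\nu=t_\nu t_{n\mu}$ gives
\begin{equation}\label{e-Q}
 Q(t_\nu z)A_{t_\nu}(z)=M_\nu Q(z)\qquad\text{for dominant $\nu$.}
\end{equation}
Thus $Q(z)$ reduces the equations to constant coefficients in the asymptotic
zone $z\to0$, and $Q(wz)A_w(z)$ does so in the zone $wz\to0$. The
\emph{connection matrices} are
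\[
 C_w(z)=Q(wz)A_w(z)Q(z)^{-1},\qquad w\in\mathbb W.
\]
They obey $C_{w'w}(z)=C_{w'}(wz)C_w(z)$, so the next result determines all of
them.

\begin{theorem}\label{t-3}
For every finite dimensional $U_qL\fg$-module and all sufficiently small $|p|$,
we have $C_{s_i}(z)=\sA_i(z_i^{-1})$.
\end{theorem}

We deduce this from the following statement, proved in Appendix \ref{a-2}.

\begin{prop}\label{p-1}
On a finite dimensional $U_qL\fsl_2$-module, for sufficiently small $|p|$,
\[
 P(z)A(z^{-1})P(z^{-1})^{-1}=\sA(z),\quad\text{where}\quad
 P(z)=\cdots B^{[2]}(p^2z)B^{[1]}(pz)B(z).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-3}]
We first show that $Q(z)=P_i(z_i)$ on the axis where $z_j=0$ for all $j\neq i$.
Choose a reduced word for $t_{n\mu}$. By \eqref{e-cocycle} and (T3),
$M_\mu^{-n}A_{t_{n\mu}}(z)$ is an ordered product with one factor for each
right segment $s_lw$ of the word. This factor is $B(z_\beta)$, formed with
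$\mathrm T_w^{-1}(e_l)$ and $\mathrm T_w^{-1}(f_l)$, where
$\beta=w^{-1}\alpha_l\in\operatorname{Inv}(t_{n\mu})$. On the axis it equals
$1$ unless $\beta=\alpha_i+d\boldsymbol\delta$.

For such a root, $w\beta$ is simple, so
$\alpha_i+d'\boldsymbol\delta\in\operatorname{Inv}(w)$ exactly for
$0\le d'<d$. In particular the surviving factors are ordered as in $P$. Choose
a coweight $\nu$ with $\langle\alpha_i,\nu\rangle=d$ and
$\langle\alpha_j,\nu\rangle$ large for $j\neq i$. Then
$\operatorname{Inv}(w)\subset\operatorname{Inv}(t_\nu)$, so $t_\nu=w'w$ with
lengths adding, and $w'\alpha_l=t_\nu\beta=\alpha_i$. By (T1) and (T2),
\[
 \mathrm T_w^{-1}(e_l)=\mathrm T_{t_\nu}^{-1}(e_i)=\pm E_{i,d},\qquad
 \mathrm T_w^{-1}(f_l)=\pm F_{i,-d}.
\]
So the factor is $B_i^{[d]}(p^dz_i)$, as claimed.

Next take $\nu$ in the coroot lattice with $\langle\alpha_i,\nu\rangle=0$ and
$\langle\alpha_j,\nu\rangle>0$ for $j\neq i$. Since $t_\nu$ commutes with
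$s_i$, equations \eqref{e-cocycle} and \eqref{e-Q} give
\[
 C_{s_i}(t_\nu z)=M_\nu C_{s_i}(z)M_\nu^{-1}.
\]
We have $(s_iz)_j=z_jz_i^{-a_{ij}}$. Hence, for generic $z_i$, $C_{s_i}$ is
holomorphic in the other variables near $0$. A non-zero Taylor coefficient of
positive degree would be an eigenvector of $\operatorname{Ad}M_\nu$ whose
eigenvalue is a positive power of $p$. This is impossible for small $|p|$. So
$C_{s_i}$ equals its restriction $P_i(z_i^{-1})A_i(z_i)P_i(z_i)^{-1}$ to the
axis, and Proposition \ref{p-1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}]
Independence of $c$ and each Coxeter relation involve a subdiagram of finite
type with one or two nodes. Operators of two disconnected nodes commute. We may
therefore assume that $\fg$ is simple and $U$ is finite dimensional. For small
$|p|$, Theorem \ref{t-3} shows that $w\mapsto C_w(z^{-1})$ is a cocycle,
independent of $c$, with value $\sA_i(z_i)$ at $s_i$. This is the claim. For
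fixed $U$ the relations are identities between meromorphic functions of
$(z,c,p)$, so they hold for every $p$ for which $U$ is non-congruent.
\end{proof}

\section{Elliptic skew Howe duality}\label{s-4}
We identify
$(\ext V)^{\otimes M}=\ext(V\otimes\CC^M)=(\ext\CC^M)^{\otimes N}$. The
Clifford generators are $\psi^*_{s,r},\psi_{s,r}$, with $s\leq N$ and
$r\leq M$. Let
\[
 n_{s,r}=\psi^*_{s,r}\psi_{s,r},\qquad
 x_{s,r}=x_sq^{-2(n_{s,1}+\dots+n_{s,r-1})}.
\]
Thus $(x_{s,r})_s$ is the dynamical variable shifted by the weight of the first
$r-1$ factors $\ext V$. The $s$th factor $\ext\CC^M$ is a direct sum of
fundamental and trivial representations of $U_qL\fsl_M$, with currents
\begin{gather*}
 E_r^s(u)=\delta(q^rx_{s,r}/u)\,\psi^*_{s,r}\psi_{s,r+1},\qquad
 F_r^s(u)=\delta(q^rx_{s,r}/u)\,\psi^*_{s,r+1}\psi_{s,r},\\
 \Psi_r^s(u)=\zeta(q^{-r}u/x_{s,r})^{n_{s,r}}\,
 \zeta(q^rx_{s,r+1}/u)^{n_{s,r+1}}.
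\end{gather*}
For generic $x$ the Drinfeld coproduct makes the tensor product a
$U_qL\fsl_M$-module \cite[Theorem 4.3]{GTL1}:
\[
 E_r=\sum_sE_r^s\prod_{t<s}\Psi_r^t,\qquad
 F_r=\sum_sF_r^s\prod_{t>s}\Psi_r^t,\qquad\Psi_r=\prod_s\Psi^s_r.
\]
It is non-congruent for each $r$. Put $\omega_{t,s}=\eta_+\zeta$ for $t<s$ and
$\omega_{t,s}=\eta_+$ for $t>s$, and define the diagonal operator
\[
 g=\prod_{s\neq t}\ \prod_{r'<r}
 \omega_{t,s}(x_{s,r}/x_{t,r'})^{n_{s,r}n_{t,r'}}.
\]

\begin{prop}\label{p-2}
On this module, $g\,\sA_r(z)g^{-1}$ is the operator of Section \ref{s-2} acting
on the $r$th and $(r+1)$st factors $\ext V$, with the dynamical convention for
tensor products.
\end{prop}

\begin{proof}
Consider the $s$th terms of $\sE_r(u)$ and $\sF_r(u)$, supported at
$u=q^rx_{s,r}$. The $s$th factor contributes $\eta_+(1)$ to $G^\pm$, which
cancels the normalization. For $t\neq s$ put $y=x_{s,r}/x_{t,r}$,
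$y'=x_{t,r+1}/x_{s,r}$, $n=n_{t,r}$ and $n'=n_{t,r+1}$. The $t$th factor
contributes $\zeta(y)^n\zeta(y')^{n'}$ to $\Psi_r$ and
$\eta_\pm(y)^n\eta_\mp(y')^{n'}$ to $G^\pm$.

When a particle moves from $(s,r+1)$ to $(s,r)$, the variable $x_{\cdot,\cdot}$
attached to each particle stays the same. So $g$ is multiplied by
$\prod_{t\neq s}\omega_{t,s}(y)^{-n}\omega_{s,t}(y')^{n'}$. Multiplying these
contributions, we find
\begin{align*}
 g\,\sE_r(u)g^{-1}&=\sum_sE^s_r(u)\prod_{t\neq s}
 \zeta_p(x_{t,r+1}/x_{s,r})^{n_{t,r+1}},\\
 g\,\sF_r(u)g^{-1}&=\sum_sF^s_r(u)\prod_{t\neq s}
 \zeta_p(x_{s,r}/x_{t,r})^{n_{t,r}}.
\end{align*}
By \eqref{e-sym}, the divided powers \eqref{e-div} become \eqref{e-EF}.

For the $r$th copy of $U_qL\fsl_2$ the module is, up to rescaling the basis, a
direct sum of the modules $W(a)$ of Appendix \ref{a-1}. The parameters are
$a_s=q^rx_{s,r}$, for those $s$ with $n_{s,r}+n_{s,r+1}=1$. Lemma \ref{l-Xi} then
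identifies $\Xi$ with \eqref{e-Xi}.
\end{proof}

\begin{lemma}\label{l-L}
For $k\geq1$ the module $\ext^kV(1)$ has
\[
 \check L(z)=(-q)^{k-1}\frac{\theta(q^{1-k}z)}{\theta(q^{k-1}z)}\,\sA_{1-k}(z).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{t-2} and Proposition \ref{p-2} we may choose $c$ freely. On
$v_i\otimes v_J$ with $i\in J$, only $j=0$ contributes to \eqref{e-sA}, and
$\phi_{m,0}(z,1)=1$. For $i\notin J$ we take $c=1$, and only $j=1$ contributes.
Let $|S|=k-1$ and let $i\neq t$ lie outside $S$. The entries of
$(-1)^{k-1}\sA_{1-k}(z)$ allowed by the weights are then
\begin{align*}
 v_i\otimes(v_i\wedge v_S)\to(v_i\wedge v_S)\otimes v_i&:\quad
 \prod_{s\in S}\zeta_p(q^{-2}x_i/x_s),\\
 v_i\otimes(v_t\wedge v_S)\to(v_t\wedge v_S)\otimes v_i&:\quad
 \frac{q\,\theta(q^{k-1}z)}{\theta(q^{k+1}z)}\zeta_p(x_i/x_t)
 \prod_{s\in S}\zeta_p(x_i/x_s),\\
 v_i\otimes(v_t\wedge v_S)\to(v_i\wedge v_S)\otimes v_t&:\quad
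 \frac{\theta(q^2)\theta(q^{k-1}zx_i/x_t)}{\theta(q^{k+1}z)\theta(x_i/x_t)}
 \prod_{s\in S}\zeta_p(x_t/x_s).
\end{align*}
To compute $\check L(z)$, lift each wedge product to a tensor product in the
order written and apply \eqref{e-R} with spectral parameters
$q^{k-1}z,q^{k-3}z,\dots,q^{1-k}z$. The first matrix gives the factor in front
of $\prod_{s\in S}$. In each later matrix only the first term of \eqref{e-R} can
contribute. These terms give the product over $S$ times
$q^{k-1}\theta(q^{1-k}z)/\theta(q^{k-1}z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
Independence of $c$ and (i) follow from Theorem \ref{t-2} for $\fsl_3$ and
Proposition \ref{p-2}. By Lemma \ref{l-L}, the Yang--Baxter equation with
$k_1=1$ says that $\check R_{k_2,k_3}$ is a morphism. It is invertible by (i).
On $v^k\otimes v^{k'}$ only the term $j=0$ contributes, with $\Xi=1$, and
\eqref{e-EF} gives the value in (ii).

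For (iii), let $\varphi$ be a morphism vanishing on $v=v^k\otimes v^{k'}$. Write
$\check L(v_j\otimes\cdot\,)=\sum_i\check L_{ij}(\cdot)\otimes v_i$. The space of
meromorphic functions $f$ with $\varphi(x)f(x)=0$ is stable under the operators
$f(x)\mapsto\check L_{ij}(u,x)f(xq^{-2\epsilon_j})$. So it suffices to show
that products of these operators applied to $v$ span the module at generic $x$.
This is the non-vanishing of a determinant, and can be checked in the limit of
Section \ref{ss-limit}. There the $\check L_{ij}$ become the entries of the
$L$-operator of $U_qL\gl_N$, up to conjugation by $g_0$ and non-zero scalars on
weight spaces. These entries generate the action of $U_qL\gl_N$ \cite{DiF}, and
the tensor product is irreducible for generic $z_1/z_2$
\cite[Section 12.2]{CP1}.
\end{proof}

\appendix
\section{Computations in $U_qL\fsl_2$}\label{a-1}
In both appendices, for given $m$ and $j$, we put $\alpha=j+(-m)_+$ and
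$\beta=j+(m)_+$. Thus $\beta-\alpha=m$ and $\alpha+\beta=|m|+2j$. We write
$Y_{\alpha,\beta}=E^{(\alpha)}F^{(\beta)}$, which is zero if an index is
negative.

\subsection{Generic modules}
Let $a\in(\CC^\times)^n$ have distinct coordinates. For subsets of
$\{1,\dots,n\}$ write $a_I=\prod_{s\in I}a_s$ and
$\zeta(I,J)=\prod_{s\in I,t\in J}\zeta(a_s/a_t)$, and similarly for $\zeta_p$
and $\eta_\pm$. The module $W(a)$ has a basis $\ket I$ of weight $n-2|I|$, with
\begin{gather*}
 E(u)\ket I=\sum_{s\in I}\delta(a_s/u)\zeta(s,I^c)\ket{I\smallsetminus s},\quad
 F(u)\ket I=\sum_{s\notin I}\delta(a_s/u)\zeta(I,s)\ket{I\cup s},\\
 \Psi(u)\ket I=\prod_{t\notin I}\zeta(u/a_t)\prod_{t\in I}\zeta(a_t/u)\ket I.
\end{gather*}
The relation for $[E,F]$ is the partial fraction expansion of $\Psi$, and the
other relations are immediate. For generic $a$, $H_1$ has simple spectrum and
the displayed coefficients are non-zero, so $W(a)$ is irreducible.

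The eigenvalue of $G^\pm(u)$ on $\ket I$ is
$\prod_{t\notin I}\eta_\pm(u/a_t)\prod_{t\in I}\eta_\mp(a_t/u)$. Hence in the
basis
\[
 \ket I_p=\eta_-(I,I^c)\ket I
\]
the currents $\sE(u),\sF(u)$ are given by the formulas for $E(u),F(u)$ with
$\zeta_p$ in place of $\zeta$. By \eqref{e-sym}, the entry of $\sY_{m,j}$ from
$\ket I_p$ to $\ket{I'}_p$ is
\begin{equation}\label{e-entry}
 \sum_{J\supset I\cup I',\ |J|=|I|+\beta}
 \zeta_p(I,J\smallsetminus I)\,\zeta_p(J\smallsetminus I',J^c).
\end{equation}

\begin{lemma}\label{l-Xi}
On $W(a)$, $\Lambda$ is diagonal with eigenvalues
$q^{-2\min(|I|,|I^c|)}a_{I^c}/a_I$. The operator $\Xi$ multiplies the entry from
$\ket I$ to $\ket{I'}$ by $q^{-2\min(|I|,|I^c|)}a_{I^c}/a_{I'}$.
\end{lemma}

\begin{proof}
We may take $a$ generic. The automorphism $\sigma$ multiplies the entry from
$\ket I$ to $\ket{I'}$ by $a_I/a_{I'}$. By \eqref{e-Lambda}, $\Lambda$ commutes
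with $H_1$, so it is diagonal. Now compare the entries from $\ket I$ to
$\ket{I^c}$ in $A^{[1]}(0)\Lambda=A(0)^{-1}=A(\infty)$. Only the term
$j=\min(|I|,|I^c|)$ of \eqref{e-DF} contributes. Its coefficient is $(-q)^j$ at
$z=0$ and $(-q)^{-j}$ at $z=\infty$.
\end{proof}

\subsection{Modules with bounded weights}
Let $\cS_n$ be the quotient of $U_qL\fsl_2$ by the relation
$\prod_{k=0}^n(K-q^{n-2k})=0$, and $\cS_n=0$ for $n<0$. Every finite dimensional
module is a direct sum of modules over such algebras. Let $1_m\in\cS_n$ be the
weight idempotents. We have $E^{(n)}F^{(n)}1_n=1_n$ and
$F^{(n)}E^{(n)}1_{-n}=1_{-n}$. So the kernel of $\cS_n\to\cS_{n-2}$ is
$\cS_n1_n\cS_n$.

The next lemma is a form of the freeness of global Weyl modules
\cite{CP2,BN}. We include a proof valid for every $q$ that is not a root of
unity.

\begin{lemma}\label{l-cell}
Let $X\in\cS_n1_n\cS_n$.
\begin{enumerate}
\item[(i)] The entry of $X$ from $\ket I$ to $\ket{I'}$ in $W(a)$ is
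$\zeta(I,I^c)$ times a Laurent polynomial in $a$. The value of this polynomial
at $(1,\dots,1)$ depends only on $|I|$ and $|I'|$.
\item[(ii)] If $X$ acts by zero on $W(a)$ for generic $a\in(\CC^\times)^n$,
then $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cS_0=\CC$, we assume $n\geq1$. Let $\cP_k$ be the ring of symmetric
Laurent polynomials in $k$ variables. It is generated by the power sums
$\mathsf p_r$, $r\neq0$. For a Laurent polynomial $f$ put
$F[f]=\langle f\,F(u_1)\cdots F(u_k)\rangle$, and define $E[f]$ likewise.

The standard shuffle map sends $F[f]$ to
$\sum_{w\in S_k}w\bigl(f\prod_{s<t}\zeta(u_t/u_s)\bigr)\in\cP_k$. It is
injective, because the relations allow us to order the monomials in the $F_d$,
and ordered monomials go to non-zero multiples of Hall--Littlewood polynomials.
By \eqref{e-sym} it sends $F[f]$ to $[k]!f$ for $f\in\cP_k$. Hence every
element of degree $k$ in the $F_d$ is $F[f]$ for some $f\in\cP_k$. The same
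holds for $E$.

By the triangular decomposition, $\mathcal R=1_n\cS_n1_n$ is commutative and
generated by the $H_r$. Also $\mathcal W_k=1_{n-2k}\cS_n1_n$ is spanned by the
$F[f]\mathcal R$ with $f\in\cP_k$. The operators $\pi_r=\operatorname{ad}H_r$
on $\mathcal W_k$ are $\mathcal R$-linear and multiply $f$ by $\mathsf p_r$. So
they make $\mathcal W_k$ a cyclic $\cP_k\otimes\mathcal R$-module. The module
$\mathcal W_n=F^{(n)}\mathcal R$ is free of rank one, so $\cP_n$ acts on it
through a homomorphism $\chi\colon\cP_n\to\mathcal R$.

We claim that $\chi$ is surjective. We have
\[
 [F_d,E_0]F^{(n)}1_n=F_dF^{(n-1)}1_n\in F^{(n)}\chi(\cP_n).
\]
So left multiplication by the coefficients of $\Psi^\pm$, and hence by $H_r$,
preserves $F^{(n)}\chi(\cP_n)$. This space is also stable under $\pi_r$, and
therefore under right multiplication by $H_r$. The claim follows.

Thus $X$ is a sum of elements $F[f']\chi(h)E[f]$ with symmetric $f,f',h$. The
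entry of such an element is
$[\,|I|\,]!\,[\,|I'|\,]!\,\zeta(I,I^c)\,f'((a_s)_{s\in I'})\,h(a)\,
f((a_s)_{s\in I})$ if the numbers of variables match, and zero otherwise. This
proves (i).

The space $\mathcal W_k$ is also spanned by the $E[f]\mathcal W_n$ with
$f\in\cP_{n-k}$. In this description $\chi(\mathsf p_r)-\pi_r$ multiplies $f$ by
$\mathsf p_r$. Therefore $\cP_k\otimes\cP_{n-k}$ acts on $\mathcal W_k$, and
its subring $\cP_n$ acts through $\chi$. As $\chi$ is surjective, this module
is cyclic. Since $\cP_k\otimes\cP_{n-k}$ is free of rank $\binom nk$ over
$\cP_n$, the $\mathcal R$-module $\cS_n1_n$ has $2^n$ generators $b_i$. By the
antiautomorphism $E_d\leftrightarrow F_d$, $1_n\cS_n$ has $2^n$ generators
$b'_l$.

Write $X=\sum b_i\chi(h_{il})b_l'$. For generic $a$, $W(a)$ is irreducible of
dimension $2^n$. So the vectors $b_i\ket\emptyset$ form a basis of $W(a)$, and
the covectors $\langle\emptyset|b'_l$ form a basis of its dual. If $X$ acts by
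zero, then $h_{il}(a)=0$ for generic $a$, and $X=0$.
\end{proof}

\subsection{Moving a two-dimensional factor}
We use the coproduct $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$,
$\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i$, where $k_1=K=k_0^{-1}$. The
following lemma is a case of the compatibility of the dynamical Weyl group with
the qKZ equations \cite{EV}, in the normalization we need.

\begin{lemma}\label{l-rot}
Let $U$ be a finite dimensional $U_q\fsl_2$-module and let $v_+$, $v_-=Fv_+$ be
the basis of $L_1$. Define $\rho(z)\colon L_1\otimes U\to U\otimes L_1$ by
$v_+\otimes y\mapsto y\otimes v_+$ and $v_-\otimes y\mapsto z\,y\otimes v_-$.
Then $A(z)\rho(z)=z\rho(z^{-1})A(z)$.
\end{lemma}

\begin{proof}
Write operators in block form with respect to $v_+,v_-$, and put
$Y'=Y_{\alpha,\beta}+Y_{\alpha-1,\beta-1}$. In total weight $m$, the coproduct
shows that $Y_{\alpha,\beta}$ acts on $U\otimes L_1$ and on $L_1\otimes U$ by
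\[
 \begin{pmatrix}q^{-\beta}Y'&Y_{\alpha-1,\beta}\\
 Y_{\alpha,\beta-1}&q^\beta Y_{\alpha,\beta}\end{pmatrix}
 \quad\text{and}\quad
 \begin{pmatrix}q^{\alpha}Y'&Y_{\alpha-1,\beta}\\
 Y_{\alpha,\beta-1}&q^{-\alpha}Y_{\alpha,\beta}\end{pmatrix}.
\]
So the difference of the two sides, divided by $1-q^{|m|}z$, is block diagonal
with blocks $\sum_j(-1)^jq^{j-\beta}Y'$ and
$-\sum_j(-1)^jq^{j-\alpha}Y_{\alpha,\beta}$. The powers of $q$ do not depend on
$j$, so the first sum telescopes to zero. So does the second, because it acts
on $U[m+1]$, where
$Y_{\alpha,\beta}=F^{(\beta)}E^{(\alpha)}+F^{(\beta-1)}E^{(\alpha-1)}$.
\end{proof}

\section{Proof of Proposition \ref{p-1}}\label{a-2}
\subsection{Reduction to residues}
On a finite dimensional module $E_d$ and $F_{-d}$ grow at most exponentially in
$d$, so $P(z)$ converges for small $|p|$. Put
$P_+(z)=P(z)B(z)^{-1}=\sigma(P(pz))$ and $C(z)=P(z)A(z^{-1})P(z^{-1})^{-1}$. By
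\eqref{e-eig},
\begin{equation}\label{e-C}
 C(z)=P_+(z)A(0)^{-1}P(z^{-1})^{-1}=P_+(z)A(z)P_+(z^{-1})^{-1}.
\end{equation}
The second expression gives
$\sigma(C(pz))=P_+(z)A^{[1]}(0)\,\sigma^2(P(z^{-1}))^{-1}$. By \eqref{e-Lambda}
and the first expression, this equals $C(z)\Lambda^{-1}$. Thus
\[
 C(pz)=\Xi^{-1}C(z).
\]

Restrict to the weight $m$ and put $z_j=q^{-|m|-2j}$. The function
\[
 h(z)=\frac{\theta(q^{|m|}cz)}{\theta(q^{|m|}z)}\,C(z)
\]
obeys $h(pz)=(c\,\Xi)^{-1}h(z)$. For small $|p|$, the outer factors of the last
expression in \eqref{e-C} are regular on $|p|^{1/2}\leq|z|\leq|p|^{-1/2}$. So
the only poles of $h$ there are simple poles at finitely many $z_j$, $j\geq0$.
Let
\[
 X_j=\lim_{z\to z_j}\frac{\theta(z/z_j)}{\theta(q^{|m|}z)}\,C(z).
\]
The difference
\[
 h(z)-\sum_j\frac{\theta(c\,\Xi\,z/z_j)}{\theta(z/z_j)\,\theta(c\,\Xi)}\,
 \theta(q^{-2j}c)\,X_j
\]
has the same multiplier as $h$ and is holomorphic on $\CC^\times$. Its Laurent
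coefficients vanish if $c\,\Xi$ has no eigenvalue in $p^\ZZ$. Comparing with
\eqref{e-phi}, we see that it remains to prove
\begin{equation}\label{e-res}
 X_j=(-q)^j\sY_{m,j}.
\end{equation}

By \eqref{e-C}, $X_j$ equals $P_+(z_j)Y_{\alpha,\beta}P_+(z_j^{-1})^{-1}$ times
a scalar power series in $p$. The Taylor coefficients in $p$ of $G^\pm(u)$ and
of $\zeta/\zeta_p$ are Laurent polynomials. So the Taylor series of both sides
of \eqref{e-res} are given by universal elements of $\cS_n1_m[[p]]$, for
$n\equiv m\bmod2$, compatible with the maps $\cS_n\to\cS_{n-2}$. It suffices to
show that these elements are equal.

\subsection{Quasi-periodicity in the evaluation parameters}
Fix $n$, let $|p|$ be small in terms of $q$ and $n$, and let
\[
 \Omega=\{a\in(\CC^\times)^n:|a_s/a_t|<|p|^{-2/3}\text{ for all }s,t\}.
\]
We first check that $P(z)^{\pm1}$ converges on $W(a)$ for all $a\in\Omega$ with
distinct coordinates.

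The eigenvalues of $FE$ on the spaces $L_\ell[m]$ are distinct, and are given
by an affine function of $q^{\ell+1}+q^{-\ell-1}$. By \eqref{e-eig}, the
coefficient of $z^r$ in $\log B(z)$ is a polynomial of degree $r$ in this
quantity. By interpolation, on each weight space,
$B(z)^{\pm1}=1+\sum_{l=0}^nb_l^\pm(z)(FE)^l$ with rational functions
$b^\pm_l(z)=O(z^{\max(l,1)})$. On $W(a)$ we have $F_{-d}E_d=O(|p|^{-2d/3})$.
Hence $B^{[d]}(p^dz)^{\pm1}=1+O(|p|^{d/3})$. The convergence is locally uniform
in $a$, and it persists when $p$ is replaced by any point of a disc of slightly
larger radius.

\begin{lemma}\label{l-shift}
Let $|I|=k$, $|I'|=n-k$ and $m=n-2k$. Under a shift $a_s\mapsto pa_s$ within
$\Omega$, the entry of $C(z)$ from $\ket I_p$ to $\ket{I'}_p$ is multiplied by
\[
 \begin{array}{c|c|c|c}
 s\notin I\cup I'&s\in I'\smallsetminus I&s\in I\smallsetminus I'&s\in I\cap I'\\
 \hline
 z^{-1}q^{-m}&q^{2k}&q^{-2(n-k)}&zq^{-m}
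 \end{array}
\]
\end{lemma}

\begin{proof}
By symmetry we take $s=n$, and by continuity we take $a$ generic. Let $a'$ be
the shifted point and $W'=W(a_1,\dots,a_{n-1})$. Highest weights are
multiplicative in tensor products \cite[Section 12.2]{CP1}. Comparing
dimensions, we get isomorphisms
\[
 \iota\colon W(a)\to W(a_n)\otimes W',\qquad
 \iota'\colon W(a')\to W'\otimes W(pa_n),
\]
which send $\ket\emptyset$ to the product of the highest weight vectors. Let
$S(z)=\iota'^{-1}\rho(z)\iota$.

For the pair $e_0,f_0$ the standard basis of $W(b)$ is $v_-$, $(qb)^{-1}v_+$. So
the map of Lemma \ref{l-rot} for this pair is $(z/p)\rho(p/z)$. Applying the
lemma to both pairs, we obtain
\begin{equation}\label{e-S}
\begin{aligned}
 A(z)S(z)&=zS(z^{-1})A(z),\\
 A^{[-1]}(pz)S(z^{-1})&=(pz)^{-1}S(p^2z)A^{[-1]}(pz).
\end{aligned}
\end{equation}
Put $M(z)=A^{[-1]}(pz)A(z)$. Then $M(z)S(z)=p^{-1}S(p^2z)M(z)$. Since $\Lambda$
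is diagonal, $M(0)=\sigma^{-1}(\Lambda^{-1})=\Lambda^{-1}$. By \eqref{e-Lambda}
we have $M(z)=\Lambda^{-1}B^{[1]}(pz)B(z)$ and
$P(p^2z)M(z)=\Lambda^{-1}P(z)$. Therefore
\[
 D(z)=P(z)S(z)P(z)^{-1}\colon W(a)\to W(a')
\]
obeys $D(p^2z)=p\,\Lambda^{-1}D(z)\Lambda$. Expand it at $z=0$ and use Lemma
\ref{l-Xi}. As $a$ is generic, $D(z)$ must be diagonal, with entries of the
form $d_I$ if $n\notin I$ and $z\,d_I$ if $n\in I$.

To find the constants $d_I$ we use block form, with $+$ for $n\notin I$ and $-$
for $n\in I$. The element $H_1$ is proportional to $q^{-2}e_1e_0-e_0e_1$. So
$\Delta(H_1)-H_1\otimes1-1\otimes H_1$ is a multiple of $e_0K\otimes e_1$. It
follows that $v_-\otimes W'$ and $W'\otimes v_+$ are stable under $H_1$. Hence
$\iota_{+-}=0$, $\iota'_{-+}=0$, and the diagonal blocks of $\iota,\iota'$ are
diagonal matrices.

Applying $\iota$ and $\iota'$ to $F^{(l)}\ket\emptyset=\sum_{|J|=l}\ket J$
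gives $\iota_{++}=1$ and $\iota'_{--}=1$. Applying them to
$E^{(|I|)}\ket I=\zeta(I,I^c)\ket\emptyset$ shows that the entries of
$\iota'_{++}$ are $\prod_{t\in I}\zeta(a_t/pa_n)$ and those of $\iota_{--}$ are
$\prod_{t\notin I}\zeta(a_n/a_t)$. Since $P(z)=1+O(z)$, we have
$S_{++}=D_{++}+O(z)$ and $S_{--}=D_{--}+O(z^2)$. We conclude that
\[
 d_I=\prod_{t\in I}\zeta(a_t/pa_n)^{-1}\quad(n\notin I),\qquad
 d_I=\prod_{t\notin I}\zeta(a_n/a_t)\quad(n\in I).
\]
Now $\eta_-(py)=q^{-1}\zeta(y)\eta_-(y)$. So in the bases $\ket I_p$ the
entries of $D(z)$ are $q^{-|I|}$ for $n\notin I$ and $zq^{n-|I|}$ for $n\in I$.
Finally the first relation in \eqref{e-S} gives
$C(z)D(z^{-1})=z^{-1}D(z)C(z)$, which yields the table.
\end{proof}

\subsection{Rigidity}
We prove \eqref{e-res} in $\cS_n[[p]]$ by induction on $n$. Both sides factor
through the weight $-\alpha-\beta$, so they vanish for $n<\alpha+\beta$. Let
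$n\geq\alpha+\beta$ and assume the identity in $\cS_{n-2}[[p]]$. Then the
coefficients of $Z=X_j-(-q)^j\sY_{m,j}$ lie in $\cS_n1_n\cS_n$. By Lemma
\ref{l-cell}(ii), it is enough to show that $Z$ vanishes on the modules $W(a)$.

Let $|I|=k$ and $|I'|=n-k$, where $m=n-2k$. Let $f_{I',I}(a)$ be the entry of
$Z$ from $\ket I_p$ to $\ket{I'}_p$, divided by $\zeta_p(I,I^c)$. The functions
$\eta_\pm(a_s/a_t)$ have no zeros or poles on $\Omega$. So the Taylor series of
$f_{I',I}$ in $p$ converges locally uniformly on $\Omega$ outside the
hypersurfaces $a_s/a_t\in\{1,q^2\}$, $s\ne t$. By Lemma \ref{l-cell}(i) its
coefficients are Laurent polynomials in $a$. By the maximum principle it
converges on all of $\Omega$. Thus $f_{I',I}$ is holomorphic on $\Omega$, and
by the same lemma $f_{I',I}(1,\dots,1)$ does not depend on $I,I'$.

At $z=z_j=q^{-\alpha-\beta}$, the four multipliers of Lemma \ref{l-shift} are
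\[
 q^{2\alpha},\qquad q^{2k},\qquad q^{-2(n-k)},\qquad q^{-2\beta}.
\]
Each term of \eqref{e-entry} has the same multipliers. This follows from
$\zeta_p(py)=q^{-2}\zeta_p(y)$, since $|J\smallsetminus I|=\beta$,
$|J\smallsetminus I'|=\alpha$ and $|J^c|=k-\alpha$. The multiplier of
$\zeta_p(I,I^c)$ is $q^{2k}$ for $s\notin I$ and $q^{-2(n-k)}$ for $s\in I$. So
the multipliers of $f_{I',I}$ in the four cases are
\[
 q^{-(n-\alpha-\beta)},\qquad1,\qquad1,\qquad q^{n-\alpha-\beta}.
\]

The set $\Omega$ is a connected Reinhardt domain, and it meets its image under
$a_s\mapsto pa_s$. So a monomial $a^\nu$ can occur in the Laurent series of
$f_{I',I}$ only if each $p^{\nu_s}$ equals the corresponding multiplier. For
small $|p|$ this forces $\nu=0$. Hence all $f_{I',I}$ are equal to one constant
$f$.

If $n>\alpha+\beta$, then $0<k<n$ and we can choose $I,I'$ with
$I\cap I'\neq\emptyset$. One multiplier is then different from $1$, so $f=0$.

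If $n=\alpha+\beta$, we evaluate at $a_s=q^{2s}$. Let $I_l=\{n-l+1,\dots,n\}$.
Since $\zeta(q^{-2})=0$, the basis vectors other than the $\ket{I_l}$ span a
submodule. The quotient is isomorphic to $L_n$ for each pair $E_d,F_{-d}$, and
in it $\ket{I_l}=F^{(l)}\ket\emptyset$. Moreover $\eta_-(I_l,I_l^c)$ is
invariant under $l\mapsto n-l$. By \eqref{e-eig} and \eqref{e-C}, the entry of
$C(z)$ from $\ket{I_k}_p$ to $\ket{I_{n-k}}_p$ is
\[
 \prod_{i=1}^j(-q^{|m|+2i})\frac{\theta(q^{-|m|-2i}z)}{\theta(q^{|m|+2i}z)}.
\]
Here $z_j=q^{-n}$, so the corresponding entry of $X_j$ is
\[
 (-q)^j\,q^{-j(n-j)}\prod_{i=1}^j\frac{\theta(q^{2(n-j+i)})}{\theta(q^{2i})}
 =(-q)^j\prod_{i=1}^j\prod_{l=1}^{n-j}\zeta_p(q^{2(i+l-1)})
 =(-q)^j\zeta_p(I_k,I_k^c).
\]
By \eqref{e-entry} this is also the entry of $(-q)^j\sY_{m,j}$. As
$\zeta_p(I_k,I_k^c)\neq0$, we again get $f=0$. This proves \eqref{e-res} and
Proposition \ref{p-1}.\qed

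\end{document}
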